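\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Sh}{S(\hat h^-)}
\newcommand{\adj}{\operatorname{adj}}

\title{Bases for the Standard Modules\\ of the Quantum $\cZ$ Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit basis, in terms of quantum $\cZ$ operators, for the vacuum space of every standard module of $U_q(\widehat{sl(n+1)})$. The rank, the level and the dominant highest weight are arbitrary, and $q$ is any nonzero complex number that is not a root of unity, or $q=1$. The basis is indexed by rigged configurations subject to linear inequalities, one for each choice of strings along a path in the Dynkin diagram. For $n=1$ this solves the problem on standard modules posed by Bougourzi and Vinet. In higher rank it removes the restriction to rectangular highest weights from the quasi-particle bases of Georgiev, also in the classical case. We obtain bases of all principal subspaces and positive formulas for all string functions of type $A$. The same proof covers rectangular weights in types $D$ and $E$.
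\end{abstract}

\section{Introduction}

A symmetry algebra helps to solve a statistical model to the extent that its modules are known explicitly. The critical $Z_k$ models have the parafermionic algebra of Zamolodchikov and Fateev \cite{ZF} as a symmetry. It is a close relative of the $\cZ$ algebra of Lepowsky and Wilson \cite{LW}, which acts on what is left of an affine module once the Heisenberg algebra has been removed. This remainder is called the vacuum space. With the off-critical models in view, Bougourzi and Vinet \cite{BV} defined a deformation $\cZ_q$ of the $\cZ$ algebra from $U_q(\widehat{sl(2)})$. They found a monomial basis for its simplest generalized Verma module, and they recovered the standard modules of levels one and two \cite{FJ,Be}. They left open the construction of the standard modules of arbitrary level.

In the classical case, Lepowsky and Primc \cite{LP} gave bases for the vacuum spaces of all standard $\widehat{sl(2)}$-modules, and Primc \cite{Pr} did so for $\widehat{sl(3)}$. In arbitrary rank, Georgiev \cite{G1,G2} built quasi-particle bases from the principal subspaces of Feigin and Stoyanovsky \cite{FS}. Butorac, Ko\v zi\'c and Primc \cite{BKP} extended them to all untwisted types and completed the proof of the character formulas conjectured in \cite{KNS}. These quasi-particle bases require a rectangular highest weight $k_0\La_0+k_j\La_j$. For the other weights of type $A$, Ardonne, Kedem and Stone \cite{AKS} wrote the characters as combinations of fermionic sums, with coefficients that are not positive in general.

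In the quantum case, Jing \cite{J1,J2} developed $\cZ_q$ algebras for all untwisted types and applied them to higher level modules. Ding and Miwa \cite{DM} found the integrability condition for the currents. Ding and Feigin obtained quantum parafermions \cite{DF2} and, for generic $q$, semi-infinite bases of the standard $U_q(\widehat{sl(2)})$-modules \cite{DF3}. Ko\v zi\'c \cite{Ko} constructed quasi-particle bases of the principal subspaces of type $A$, for rectangular weights and with $q$ an indeterminate.

Our main result, Theorem \ref{main}, is a basis of the vacuum space of \emph{every} standard module of type $A$. It holds for all $q$ that are not roots of unity, and for $q=1$. No other value is possible, since the $\cZ_q$ operators have the denominators $q^{kr}-q^{-kr}$, $r\ge1$. To our knowledge, for non-rectangular weights and rank at least three, such a basis is new even at $q=1$.

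Several ingredients are borrowed. The filtration of a space of correlation functions comes from \cite{FS,AKS}, and its $q$-shifted form is familiar from shuffle algebras \cite{FHHSY}. The use of tensor products of level one modules comes from \cite{G1,Ko}. The passage from the principal subspace to the vacuum space follows the pattern of \cite{LP,G2,BKP}. The tableaux in Lemma \ref{chain} were suggested by the level-restricted rigged configurations of Schilling and Shimozono \cite{SS}, although we use none of their results. There are two new steps. We read off the initial conditions for a general weight from the weight diagram of the module. We then show that they are sharp by embedding the module into a tensor product in many different ways, one for each tableau.

Section 2 recalls the quantum affine algebra and computes products of its currents. Section 3 introduces the $\cZ_q$ operators. In Section 4 we state and prove the main theorem. Section 5 derives the string functions and returns to $U_q(\widehat{sl(2)})$, and Section 6 contains our conclusions.

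\section{The $U_q(\hat g)$ quantum affine algebra}

Let $g$ be a simple Lie algebra of type $A$, $D$ or $E$. We denote its simple roots by $\al_1,\dots,\al_n$, its fundamental weights by $\omega_i$, its root lattice by $Q$, and the nonnegative span of the $\al_i$ in $Q$ by $Q_+$. Put $c_{ij}=(\al_i,\al_j)$, $\omega_0=0$ and $(x)_+=\max(x,0)$. The indices $1,\dots,n$ are called colors, and $i,j$ are \emph{adjacent} if $c_{ij}=-1$.

Throughout, $q\in\C^*$ is either not a root of unity or equal to $1$. We fix $q^{1/2}$ and put $[r]=(q^r-q^{-r})/(q-q^{-1})$. For $q=1$ we mean the affine Lie algebra, with $q^{1/2}=1$ and $[r]=r$.

We use the Drinfeld generators $x^\pm_{i,m}$, $h_{i,r}$ ($r\ne0$) and $K_i=q^{\partial_i}$ \cite{Dr}, where $\partial_i$ acts as $(\al_i,\mu)$ on vectors of finite weight $\mu$. Put
\[
x_i(z)=\sum_{m\in\Z}x^+_{i,m}z^{-m},\qquad
\Phi_i(z)=K_i^{-1}\exp\Big(-(q-q^{-1})\sum_{r>0}h_{i,-r}z^r\Big).
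\]
At level $k$ the relations include
\begin{align}
[h_{i,r},h_{j,s}]&=\delta_{r+s,0}\frac{[c_{ij}r][kr]}{r},\qquad
[h_{i,r},x^\pm_{j,m}]=\pm\frac{[c_{ij}r]}{r}\,q^{\mp k|r|/2}x^\pm_{j,m+r},\label{heis}\\
(z-q^{c_{ij}}w)\,x_i(z)x_j(w)&=(q^{c_{ij}}z-w)\,x_j(w)x_i(z).\label{exch}
\end{align}
The currents $x_i$ and $x_j$ commute if $c_{ij}=0$. The commutator $[x^+_{i,m},x^-_{j,m'}]$ lies in the algebra generated by the $h_{i,r}$ and the Cartan elements.

Let $\La=\sum_{i=0}^nk_i\La_i$ be a dominant integral weight of level $k\ge1$, with finite part $\la=\sum_{i\geq1}k_i\omega_i$. We assume one of the following:
\begin{itemize}
\item[(I)] $g=sl(n+1)$ and $\La$ is arbitrary;
\item[(II)] $g$ is arbitrary and $\La=k_0\La_0+k_j\La_j$, where $\La_j$ has level one.
\end{itemize}
Every integrable highest weight module has the Weyl--Kac character \cite{Ta}, and is therefore irreducible. Let $L$ be this standard module for the weight $\La$, with highest weight vector $v$. It is graded by the \emph{depth}: $v$ has depth $0$, and $x^\pm_{i,-m}$ and $h_{i,-m}$ raise the depth by $m$. We write $L_{\eta,d}$ for the subspace of finite weight $\la+\eta$ and depth $d$, and call $\eta$ its \emph{charge}. The \emph{principal subspace} $W\subset L$ is the span of all monomials in the $x^+_{i,m}$ applied to $v$.

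If $\La_j$ has level one, its standard module is \cite{FJ}
\[
V_j=\C[h_{i,-r}:r>0]\otimes\bigoplus_{\mu\in\omega_j+Q}\C e^\mu ,
\]
on which
\[
x_i(z)=\exp\Big(\sum_{r>0}\frac{q^{-r/2}}{[r]}h_{i,-r}z^r\Big)
\exp\Big(-\sum_{r>0}\frac{q^{-r/2}}{[r]}h_{i,r}z^{-r}\Big)e^{\al_i}z^{\partial_i+1}.
\]
Here $e^{\al_i}e^\mu=\pm e^{\mu+\al_i}$ and $e^{\al_i}e^{\al_j}=(-1)^{c_{ij}}e^{\al_j}e^{\al_i}$. The vector $e^\mu$ has depth $(|\mu|^2-|\omega_j|^2)/2$. The depth zero part of $V_j$ is the trivial or minuscule $U_q(g)$-module of highest weight $\omega_j$.

The Drinfeld coproduct \cite{DI,DM} makes $\cV=V_{j_1}\otimes\dots\otimes V_{j_k}$ a module of level $k$. (Each defining relation involves at most two colors, so the type $A$ statement covers all our cases.) We call the tensor factors \emph{slots}, and mark an operator acting in slot $s$ by a superscript $(s)$. Then, for $r>0$,
\begin{align}
x_i(z)&=\sum_{s=1}^kx_i^{[s]}(z),\qquad
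x_i^{[s]}(z)=\Big(\prod_{t<s}\Phi_i^{(t)}(zq^{t-1/2})\Big)\,x_i^{(s)}(zq^{s-1}),\label{cop}\\
h_{i,\pm r}&=\sum_{s=1}^kq^{r(2s-k-1)/2}h^{(s)}_{i,\pm r}.\label{coph}
\end{align}
On the depth zero part of $\cV$, the algebra $U_q(g)$ acts through the ordinary coproduct
\[
x^+_{i,0}\mapsto x^+_{i,0}\otimes1+K_i^{-1}\otimes x^+_{i,0},\qquad
x^-_{i,0}\mapsto1\otimes x^-_{i,0}+x^-_{i,0}\otimes K_i.
\]
The weights of $\cV$ lie in a paraboloid, so $\cV$ is integrable. Hence \emph{any} nonzero vector of depth zero and finite weight $\la$ that is killed by the $x^+_{i,0}$ generates a copy of $L$. Unless we say otherwise, we write $\La=\La_{j_1}+\dots+\La_{j_k}$ and take $v=e^{\omega_{j_1}}\otimes\dots\otimes e^{\omega_{j_k}}$.

Let $z_1,\dots,z_M$ be variables with colors $i(1),\dots,i(M)$. Define
\[
X(z_1,\dots,z_M)=\prod_{a<b}\kappa_{i(a)i(b)}(z_a,z_b)\;x_{i(1)}(z_1)\cdots x_{i(M)}(z_M),
\]
where $\kappa_{ij}(z,w)$ equals $(z-q^2w)/(z-w)$, $z-q^{-1}w$ or $1$ according as $c_{ij}=2$, $-1$ or $0$. The quotient is expanded in powers of $w/z$.

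\begin{lemma}\label{sym}
For $u\in\cV$, the series $X(z)u$ has a pole of finite order in each variable. Reordering the colored variables changes it at most by a sign, and it is symmetric in the variables of each color. Moreover $X(z)v\in z_1\cdots z_MW[[z_1,\dots,z_M]]$.
\end{lemma}

\begin{proof}
Multiply $X(z)u$ by $\prod(z_a-z_b)$, taken over the pairs $a<b$ of equal color. By (\ref{exch}), the product changes only by a sign under reordering, and it is antisymmetric in each color. Any variable can be moved to the right, so its powers are bounded below. The homogeneous components are thus Laurent polynomials, and antisymmetry allows us to divide by $\prod(z_a-z_b)$ again. For the last claim, move $z_a$ to the right and use $x_i(z)v\in zW[[z]]$.
\end{proof}

\begin{lemma}\label{wick}
Matrix elements on $\cV$ satisfy the identity of rational functions
\begin{equation}\label{wickf}
X(z)=\sum_{s_1,\dots,s_M=1}^kC_{s}\prod_{a<b}R^{s}_{ab}\;
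:\!x^{[s_1]}_{i(1)}(z_1)\cdots x^{[s_M]}_{i(M)}(z_M)\!:
\end{equation}
with nonzero constants $C_s$. Normal ordering puts the $h_{i,-r}$ and $e^{\al_i}$ to the left of the $h_{i,r}$ and $\partial_i$. For a variable $z$ in slot $s$ and a variable $z'$ in slot $s'\ge s$, the factor $R$ is
\[
\begin{array}{l|c|c}
&s=s'&s<s'\\ \hline
\text{equal colors}&(z-q^2z')(z-q^{-2}z')&(z-q^{-2}z')/(z-z')\\
\text{adjacent colors}&1&z-qz'
\end{array}
\]
and it is $1$ for all other pairs.
\end{lemma}

\begin{proof}
Up to a nonzero constant, normal ordering $x_i^{[s]}(z)x_j^{[s']}(w)$ produces the following factor. If $s=s'$, it is $(z-w)(z-q^{-2}w)$, $(z-q^{-1}w)^{-1}$ or $1$, for $c_{ij}=2,-1,0$. If $s<s'$, it is $(z-q^{-c_{ij}}w)/(z-q^{c_{ij}}w)$. If $s>s'$, it is $1$. Multiplying by $\kappa_{ij}(z,w)$ gives the table.
\end{proof}

We say that $p$ variables of color $i$ form a \emph{string of length $p$ at $y$} when they are set equal to $y,yq^{-2},\dots,yq^{-2(p-1)}$. Suppose that $q\neq1$. The first row of the table shows:
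\begin{itemize}
\item[(S1)] A term of (\ref{wickf}) vanishes on a string unless the successive variables of the string lie in strictly increasing slots. In particular, $X$ vanishes on strings of length greater than $k$.
\end{itemize}
For $q=1$ the slots only have to be distinct, but their $p!$ orderings give equal terms. So (S1) may be used for $q=1$ as well, at the cost of a factor $p!$. For $q\ne1$ we also have:
\begin{itemize}
\item[(S2)] $X$ vanishes if $z$ and $z'=q^{-2}z$ have the same color and $w=q^{-1}z$ has an adjacent color.
\end{itemize}
Indeed, by (S1) we may assume that the slot of $z$ precedes that of $z'$. Then the slot of $z$ precedes that of $w$, or the slot of $w$ precedes that of $z'$. The term therefore contains $z-qw=0$ or $w-qz'=0$.

\section{The $\cZ_q$ algebra}

Let $\Sh=\C[h_{i,-r}:r>0]$, and let $\Omega\subset L$ be the \emph{vacuum space}, the common kernel of the $h_{i,r}$ with $r>0$. For our values of $q$ we have $[kr]\ne0$ and $\det([c_{ij}r])\ne0$, so that
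\[
L=\Sh\otimes\Omega .
\]
Let $\pi:L\to\Omega$ be the projection with kernel $\sum_{i,\,r>0}h_{i,-r}L$.

For $1\le p\le k$, let $x_{i,p}(y)$ be the value of $X$ on a single string of color $i$ and length $p$ at $y$. It is well defined by Lemma \ref{sym}, and its modes preserve $L$ and $W$. Put
\[
E^\pm_{i,p}(y)=\prod_{l=0}^{p-1}\exp\Big(\mp\sum_{r>0}\frac{q^{-kr/2}}{[kr]}\,h_{i,\pm r}\,(yq^{-2l})^{\mp r}\Big)
\]
and
\[
\cZ_{i,p}(y)=E^-_{i,p}(y)^{-1}\,x_{i,p}(y)\,E^+_{i,p}(y)^{-1}=\sum_{m\in\Z}\cZ_{i,p}(m)y^{-m}.
\]
By (\ref{heis}), these operators commute with all $h_{j,r}$, and so they act on $\Omega$. For $g=sl(2)$, the field $\cZ_{1,1}(z)$ is the field $\cZ(+|z)$ of \cite{BV}. The field $\cZ_{1,p}$ is obtained from their $\cZ(+,\dots,+|z_1,\dots,z_p)$ by multiplying by the factors $\kappa$ and restricting to a string.

Define the translation operators $t_i=e^{\al_i}\otimes\dots\otimes e^{\al_i}$ on $\cV$, and put $t^\mu=t_1^{\mu_1}\cdots t_n^{\mu_n}$ for $\mu=\sum\mu_i\al_i\in Q$. They commute with the $h_{j,r}$, and they commute with each other up to sign. By (\ref{cop}),
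\[
t_ix_j(z)t_i^{-1}=\pm z^{-c_{ij}}x_j(z).
\]
The operator $t^\mu$ changes charge and depth according to
\begin{equation}\label{shift}
(\eta,d)\mapsto\big(\eta+k\mu,\;d+(\la+\eta,\mu)+k|\mu|^2/2\big).
\end{equation}
The next lemma is the vertex operator formula of \cite{LP,DF2}, in our normalization.

\begin{lemma}\label{vertex}
$\cZ_{i,k}(y)=\mathrm{const}\cdot t_i\,q^{-(k-1)\partial_i}y^{\partial_i+k}$, with a nonzero constant.
\end{lemma}

\begin{proof}
By (S1), $x_{i,k}(y)$ is a nonzero multiple of $:\!\prod_{s=1}^kx_i^{[s]}(yq^{-2(s-1)})\!:$. In its exponent, the coefficient of $h^{(s)}_{i,r}y^{-r}$ is $-q^{r(s-3/2)}/[r]$. The coefficient of $h^{(s)}_{i,-r}y^r$ is
\[
\frac{q^{r(1/2-s)}}{[r]}-(q-q^{-1})\sum_{t=s+1}^kq^{r(s-2t+3/2)}=\frac{q^{r(s+1/2-2k)}}{[r]}.
\]
By (\ref{coph}), these are also the coefficients in $\log E^+_{i,k}(y)$ and $\log E^-_{i,k}(y)$. Up to a constant, the zero modes in slot $s$ are $e^{\al_i}(yq^{1-s})^{\partial_i+1}K_i^{-(k-s)}$. Their product over $s$ gives the stated formula.
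\end{proof}

It follows that $t_iL\subset L$. The map (\ref{shift}) is a translation in the affine Weyl group, so it preserves weight multiplicities, and $t_iL=L$. Thus the $t^\mu$ act on $\Omega$ and commute with $\pi$.

Write $E^-_{i,k}(y)=\sum_{m\ge0}\xi_{i,m}y^m$, with $\xi_{i,0}=1$. The coefficient of $h_{i,-r}y^r$ in $\log E^-_{i,k}(y)$ is a power of $q^{1/2}$ divided by $[r]$. Hence the $\xi_{i,m}$ with $m\ge1$ generate $\Sh$ freely. The space $W$ is stable under the $h_{i,r}$ with $r>0$. By Lemma \ref{vertex}, the span of all coefficients of $x_{i,k}(y)w$, for all $i$ and all $w\in W$, is therefore
\begin{equation}\label{Wprime}
W'=\sum_{i}\sum_{m\ge0}\xi_{i,m}t_iW\ \subset\ W.
\end{equation}
In particular, $t^\mu W\subset W$ for $\mu\in Q_+$.

\begin{lemma}\label{gen}
$L=\sum_{\mu\in Q}\Sh\,t^\mu W$.
\end{lemma}

\begin{proof}
The right hand side $L'$ is graded, and it is stable under the $h_{i,r}$ and $x^+_{i,m}$. Since $L$ is irreducible, it suffices to show that $L'$ is stable under $x^-_{j,m}$.

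Take $u=h\,t^\mu w$ with $h\in\Sh$ and $w\in W$. If $\mu+\nu\in Q_+$, then $t^\mu w\in t^{-\nu}W$. So $u=h\,x\,t^{-\nu}v$, where $x$ is a polynomial in the $x^+_{i,l}$. Move $x^-_{j,m}$ to the right through $h$ and $x$. The commutators with $x$ give elements of $L'$. The remaining terms end in $x^-_{j,m'}t^{-\nu}v$, where $m'$ ranges over a finite set that does not depend on $\nu$. By (\ref{shift}), the vector $t^\nu x^-_{j,m'}t^{-\nu}v$ has depth $-m'-(\nu,\al_j)$. It therefore vanishes if $\nu$ is a large multiple of the sum of the positive roots.
\end{proof}

Translations also bound the order of vanishing of $X(z)v$. For a set of colored variables, let its charge $\eta$ be the sum of the corresponding simple roots, and let $\adj(\eta)$ be the number of pairs of variables with adjacent colors.

\begin{lemma}\label{order}
Let $z''$ be a subset of the variables, of charge $\eta''$, and let $\beta$ be a root of $g$. Then every monomial of $X(z)v$ has total degree at least
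$(\la+\eta'',\beta)-k+\adj(\eta'')$ in $z''$.
\end{lemma}

\begin{proof}
Depths are nonnegative. Applying $t^{-\beta}$, we see from (\ref{shift}) that a nonzero vector of charge $\eta''$ has depth at least $(\la+\eta'',\beta)-k$. The depth $d$ part of $X(z'')v$ has degree $d+\adj(\eta'')$. If $z'$ denotes the other variables, then $X(z)v=\pm\prod\kappa(z'_a,z''_b)\,X(z')X(z'')v$, and these factors $\kappa$ are power series in $z''$.
\end{proof}

\section{Explicit construction of the standard modules}

A \emph{configuration} $C$ is a finite multiset of triples $(i,p,J)$. Here $i$ is a color, $1\le p\le k$ is a length, and $J\in\Z_{\ge0}$ is called the rigging. We refer to these triples as the strings of $C$. We say that $C$ is \emph{reduced} if it has no string of length $k$.

We say that $C$ is \emph{admissible} if the following holds. Let $i_1,\dots,i_l$ be any path in the Dynkin diagram of $g$, with $l\ge1$ distinct vertices, and let $(i_1,p_1,J_1),\dots,(i_l,p_l,J_l)$ be any strings of $C$ with these colors. Then
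\begin{equation}\label{adm}
\sum_{a=1}^lJ_a+\sum_{a=1}^{l-1}(p_a-p_{a+1})_+\ \ge\ p_1-k+\sum_{a=1}^lk_{i_a}.
\end{equation}

List all the strings $(i_a,p_a,J_a)$, $a=1,\dots,N$, of $C$ by decreasing length, then by increasing color, then by decreasing rigging. The sequence $\tau=((i_a,p_a))_a$ is the \emph{shape} of $C$. Put
\[
m_a=p_a+J_a+\sum_{b>a}c_{i_ai_b}\,p_b,\qquad
\eta(C)=\sum_ap_a\al_{i_a},\qquad d(C)=\sum_am_a,
\]
and
\[
\cZ(C)=\cZ_{i_1,p_1}(-m_1)\cdots\cZ_{i_N,p_N}(-m_N)\,v\ \in\ \Omega_{\eta(C),d(C)}.
\]
Let $x(C)\in W$ be the same monomial in the modes of the $x_{i,p}(y)$.

\begin{theorem}\label{main}
Assume {\rm(I)} or {\rm(II)}, and let $q$ be $1$ or not a root of unity.
\begin{itemize}
\item[\rm(a)] The vectors $x(C)$, with $C$ admissible, form a basis of the principal subspace $W$.
\item[\rm(b)] The vectors $t^\mu\cZ(C)$, with $\mu\in Q$ and $C$ admissible and reduced, form a basis of the vacuum space $\Omega$. Their products with the monomials in the $h_{i,-r}$, $r>0$, form a basis of $L$.
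\end{itemize}
\end{theorem}

We prove (a) in a more flexible form. For each shape, choose arbitrary series $f_{ab}(u)\in1+u\C[[u]]$. Let $x^f(C)\in W$ be the coefficient of $y_1^{m_1}\cdots y_N^{m_N}$ in
\begin{equation}\label{twist}
\prod_{a<b}f_{ab}(y_b/y_a)\;x_{i_1,p_1}(y_1)\cdots x_{i_N,p_N}(y_N)\,v .
\end{equation}
We shall show that the $x^f(C)$, with $C$ admissible, form a basis of $W$ for every choice of $f$. Taking $f=1$ gives (a).

A second choice will give (b). Substitute $x_{i,p}=E^-_{i,p}\cZ_{i,p}E^+_{i,p}$ in (\ref{twist}), and move the operators $E^+$ to the right. This produces scalar series in $1+(y_b/y_a)\C[[y_b/y_a]]$. If the $f_{ab}$ are their inverses, then
\begin{equation}\label{proj}
\pi\big(x^f(C)\big)=\cZ(C).
\end{equation}

For $\varphi\in(W_{\eta,d})^*$, put $F_\varphi(z)=\langle\varphi,X(z)v\rangle$, where the variables have charge $\eta$. By Lemma \ref{sym}, this is a homogeneous polynomial of degree $d+\adj(\eta)$, and it determines $\varphi$. Let $F_\varphi|_\tau(y_1,\dots,y_N)$ be its restriction to strings of shape $\tau$. Finally, put $\|\tau\|=\sum_ap_a^2$.

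\subsection{The upper bound}

\begin{lemma}\label{upper}
$\dim W_{\eta,d}$ is at most the number of admissible $C$ with $\eta(C)=\eta$ and $d(C)=d$.
\end{lemma}

\begin{proof}
Suppose first that $q\ne1$. List the shapes of charge $\eta$ so that $\|\tau\|$ weakly decreases. Filter the space of all $F_\varphi$ by the vanishing of the successive restrictions. The last shape has only strings of length one, so restriction to it is injective. It is therefore enough to bound, for each $\tau$, the dimension of the space of $G=F|_\tau$, where $F$ vanishes on all shapes preceding $\tau$.

Let $a<b$, so that $p_a\ge p_b$. Suppose that $i_a=i_b$, and that $y_b=q^{-2e}y_a$ with
\[
-p_b\le e\le-1\qquad\text{or}\qquad p_a-p_b+1\le e\le p_a .
\]
Then the union of the two strings is a string of length greater than $p_a$, and their intersection is a string or is empty. Regrouping the variables in this way gives either a shape with larger $\|\tau\|$ or a string of length greater than $k$. In both cases $F$ vanishes. Thus $G$ is divisible by
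\[
D_{ab}=\prod_e(y_b-q^{-2e}y_a),
\]
a product of $2p_b$ distinct linear forms.

Next, restrict $F$ to the strings $1,2,\dots,N$ one at a time. After step $a$, by (S2), the result is divisible by $w-y_aq^{-2l-1}$ for $0\le l\le p_a-2$ and for each variable $w$ that is still free and has color adjacent to $i_a$. These linear forms are distinct. They are also prime to the factors found at earlier steps, each of which involves some $y_{a'}$ with $a'<a$. So the factors accumulate, and $G$ is divisible by the product of the polynomials
\[
D_{ab}=\prod_{l=0}^{p_a-2}\ \prod_{l'=0}^{p_b-1}(y_bq^{-2l'}-y_aq^{-2l-1})
\]
over all $a<b$ with $i_a,i_b$ adjacent. Such a $D_{ab}$ has degree $p_ap_b-p_b$.

Put $D_{ab}=1$ for the remaining pairs. By Lemma \ref{sym}, $G$ is also divisible by $\prod_ay_a^{p_a}$. Hence
\[
G=\prod_{a<b}D_{ab}\cdot\prod_ay_a^{p_a}\cdot G_0(y),
\]
where $G_0$ is a polynomial. Both $G$ and the prefactor are symmetric in the $y_a$ with equal $(i_a,p_a)$, and so is $G_0$. Its degree is $d-\sum_ap_a-\sum_{a<b}c_{i_ai_b}p_b$. The monomials $y^J$ of this degree, taken up to the symmetry, correspond to the configurations of shape $\tau$ and depth $d$. It remains to show that only admissible ones occur in $G_0$.

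Choose strings along a path, and relabel them $1,\dots,l$ as in (\ref{adm}). Let $\eta''=\sum_{a\le l}p_a\al_{i_a}$ and $\beta=\sum_{a\le l}\al_{i_a}$. Then $\beta$ is a root and $(\eta'',\beta)=p_1+p_l$. By Lemma \ref{order}, $G$ vanishes along $y_1=\dots=y_l=0$ to order at least
\[
\sum_{a\le l}k_{i_a}+p_1+p_l-k+\adj(\eta'').
\]
The prefactor vanishes there to order exactly
\[
\adj(\eta'')-\sum_{a<l}\min(p_a,p_{a+1})+\sum_{a\le l}p_a
=\adj(\eta'')+p_l+\sum_{a<l}(p_a-p_{a+1})_+ .
\]
Orders of vanishing add under multiplication. Subtracting, we find that every monomial $y^J$ of $G_0$ satisfies (\ref{adm}). This proves the lemma for $q\ne1$.

In the monomial basis of $\cV$, the coordinates of the vectors $x^+_{i_1,l_1}\cdots x^+_{i_M,l_M}v$ are rational functions of $q^{1/2}$, regular at $1$. A minor that is nonzero at $q=1$ is nonzero for transcendental $q$. The bound therefore holds for $q=1$ too.
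\end{proof}

\subsection{Chains of dominant weights}

A \emph{chain} is a sequence $\ga_1,\dots,\ga_k$ with the following properties. Each $\ga_s$ is a weight of the depth zero part of some $V_{j_s}$, all partial sums $\la^{(p)}=\ga_1+\dots+\ga_p$ are dominant, and $\la^{(k)}=\la$. In type $A$, a chain builds a Young diagram by adding vertical strips, so it is a transposed column-strict tableau; compare \cite{SS}.

\begin{lemma}\label{chain}
If $C$ is admissible, there is a chain such that $J\ge(\la^{(p)},\al_i)$ for every string $(i,p,J)$ of $C$.
\end{lemma}

\begin{proof}
In case (II), take $\ga_s=0$ for $s\le k_0$ and $\ga_s=\omega_j$ for $s>k_0$. The claim is then (\ref{adm}) with $l=1$.

In case (I), write $\al_i=\epsilon_i-\epsilon_{i+1}$ and $\la=\sum_i\ell_i\epsilon_i$, where $\ell_i=k_i+\dots+k_n$ and $\ell_{n+1}=0$. Define functions on $\{0,\dots,k\}$ by $u_1(p)=(\ell_1-k+p)_+$ and
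\[
u_{i+1}(p)=\max\Big\{0,\ \ \ell_{i+1}-k+p,\ \ \max_{(i,p',J)\in C}\big(u_i(p')-J-(p'-p)_+\big)\Big\},\qquad 1\le i\le n.
\]
Each $u_i$ is a maximum of integer valued functions with steps $0$ or $1$, so it has steps $0$ or $1$. By induction $u_i(p)\le p$, so $u_i(0)=0$. Each term in the maximum is at most $u_i(p)$, so $u_{i+1}\le u_i$. By construction,
\[
J\ge u_i(p)-u_{i+1}(p)\qquad\text{for all }(i,p,J)\in C.
\]

We claim that $u_{i+1}(k)=\ell_{i+1}$. Unwinding the recursion, $u_{i+1}(k)$ is the maximum of $\ell_{i+1}$, of some nonpositive numbers, and of the numbers
\[
\ell_a-k+p_a-\sum_{l=a}^iJ_l-\sum_{l=a}^{i-1}(p_l-p_{l+1})_+ .
\]
Here $a\le i$, and the $(l,p_l,J_l)$ are strings of $C$. By (\ref{adm}), each of these numbers is at most $\ell_a-(k_a+\dots+k_i)=\ell_{i+1}$. This proves the claim. In particular $u_{n+1}=0$.

Now put $\la^{(p)}=\sum_{i\le n}u_i(p)\epsilon_i$. These weights are dominant, and $\la^{(k)}=\la$. Each difference $\ga_s$ is a sum of at most $n$ distinct $\epsilon_i$, hence a weight of a fundamental or trivial module. Finally, $(\la^{(p)},\al_i)=u_i(p)-u_{i+1}(p)$.
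\end{proof}

Each chain gives an embedding of $L$ into the corresponding tensor product $\cV$.

\begin{lemma}\label{singular}
For any chain, the depth zero part of $\cV$ contains a vector of finite weight $\la$, killed by all $x^+_{i,0}$, of the form
\begin{equation}\label{sing}
u=e^{\ga_1}\otimes\dots\otimes e^{\ga_k}+\sum_{\ga'\ne\ga}c_{\ga'}\,e^{\ga'_1}\otimes\dots\otimes e^{\ga'_k}.
\end{equation}
Every $\ga'$ that occurs satisfies $\la^{(p)}-(\ga'_1+\dots+\ga'_p)\in Q_+$ for all $p$.
\end{lemma}

\begin{proof}
We construct such a vector $u_p$ in the first $p$ slots by induction. The vector $u_{p-1}$ generates the irreducible $U_q(g)$-module of highest weight $\la^{(p-1)}$. By the Pieri rule for a minuscule or trivial factor, its tensor product with the depth zero part of $V_{j_p}$ contains a highest weight vector $u_p$ of weight $\la^{(p)}$.

A highest weight vector in a tensor product has a nonzero component along the highest weight vector of the first factor, when that factor is irreducible. So we may normalize
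\[
u_p=u_{p-1}\otimes e^{\ga_p}+\sum_{\ga'}w_{\ga'}\otimes e^{\ga'},
\]
where each $w_{\ga'}$ is obtained from $u_{p-1}$ by applying operators $x^-_{i,0}$ at least once. These operators lower the weight in one slot at a time, so they preserve the required inequalities.
\end{proof}

\subsection{Linear independence}

Fix an admissible $C$ with shape $\tau$ and riggings $J$. Choose a chain as in Lemma \ref{chain}, and identify $v$ with the vector $u$ of Lemma \ref{singular}. Let $r_{i,s}$ be the number of strings of $C$ with color $i$ and length at least $s$. We consider functionals $\varphi$ on $\cV$ supported on the vectors whose slot $s$ has finite weight $\ga_s+\sum_ir_{i,s}\al_i$, for every $s$.

Expand $F_\varphi$ by (\ref{wickf}) and (\ref{sing}). Consider a term that comes from $\ga'$ and has $r'_{i,s}$ variables of color $i$ in slot $s$. It can be nonzero only if
\[
\ga'_s+\sum_ir'_{i,s}\al_i=\ga_s+\sum_ir_{i,s}\al_i\qquad\text{for all }s.
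\]
Suppose that it is also nonzero on a shape $\tau'=((i'_b,p'_b))_b$ of the same charge as $\tau$. Then, for all $i$ and $p$,
\begin{equation}\label{dom}
\sum_{a:\,i_a=i}\min(p,p_a)=\sum_{s\le p}r_{i,s}\ \le\ \sum_{s\le p}r'_{i,s}\ \le\sum_{b:\,i'_b=i}\min(p,p'_b).
\end{equation}
The first inequality comes from Lemma \ref{singular}, and the second from (S1).

Sum (\ref{dom}) over $i$ and $1\le p\le k$, using $\sum_{p=1}^k\min(p,l)=kl-l(l-1)/2$. This gives $\|\tau'\|\le\|\tau\|$, with equality only if $\tau'=\tau$. Therefore
\begin{equation}\label{vanish}
F_\varphi|_{\tau'}=0\qquad\text{if }\tau'\ne\tau\text{ and }\|\tau'\|\ge\|\tau\|.
\end{equation}

For $\tau'=\tau$, both inequalities in (\ref{dom}) are equalities. This forces $\ga'=\ga$, and it forces string $a$ to occupy the slots $1,\dots,p_a$. A single term survives (up to the factors $p_a!$ when $q=1$), and we get
\[
F_\varphi|_\tau=\mathrm{const}\cdot\prod_{a<b}\bar R_{ab}(y_a,y_b)\cdot\prod_ay_a^{\,p_a+(\la^{(p_a)},\al_{i_a})}\cdot H(y),\qquad \mathrm{const}\ne0.
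\]
Here $\bar R_{ab}$ is the product of the factors $R$ between the strings $a$ and $b$. It is a product of linear forms $y_a-cy_b$, $c\ne0$, and of their inverses, up to a nonzero constant. By the table, its degree is $2p_b$, $p_ap_b-p_b$ or $0$, according as $c_{i_ai_b}=2$, $-1$ or $0$.

The last factor comes from the creation operators:
\[
H(y)=\Big\langle\varphi,\ \exp\Big(\sum_{i,p,r}P_{i,p,r}(y)\,B_{i,p,r}\Big)\bigotimes_se^{\ga_s+\sum_ir_{i,s}\al_i}\Big\rangle .
\]
In this formula $P_{i,p,r}$ is the $r$-th power sum of the $y_a$ with $(i_a,p_a)=(i,p)$. The operator $B_{i,p,r}$ is a linear combination of the $h^{(s)}_{i,-r}$ with $s\le p$, and the coefficient of $h^{(p)}_{i,-r}$ is $q^{r(1/2-p)}/[r]\ne0$. Hence the $B_{i,p,r}$ are algebraically independent. By choosing $\varphi$, we can make $H$ any polynomial in the $P_{i,p,r}$, that is, any polynomial symmetric in each group of variables with equal $(i_a,p_a)$.

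Let $M_J(y)$ be the sum of the distinct monomials obtained from $y^J$ by permutations within these groups. By Lemma \ref{chain}, the quotient $M_J/\prod_ay_a^{(\la^{(p_a)},\al_{i_a})}$ is a polynomial. Choose a homogeneous $\varphi$ for which $H$ is this quotient, and let $\varphi_C$ be its restriction to $W$.

We now pair $\varphi_C$ with the vectors $x^f(C')$ of the same charge and depth. The pairing of $\varphi_C$ with the series (\ref{twist}) of shape $\tau'$ is $F_{\varphi_C}|_{\tau'}$, multiplied by the $f_{ab}$ and divided by the factors $\kappa$ between different strings. By (\ref{vanish}), it is zero if $\tau'\ne\tau$ and $\|\tau'\|\ge\|\tau\|$.

Let $\tau'=\tau$. The factors $\kappa$ between strings $a<b$ have total degree $p_ap_b$ for adjacent colors, and degree $0$ otherwise. The pairing is therefore
\[
\mathrm{const}\cdot\prod_ay_a^{\,m_a-J_a}\cdot U(y)\,M_J(y),\qquad\mathrm{const}\ne0,
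\]
where $U$ is a power series in the ratios $y_{a+1}/y_a$ with constant term $1$. The lexicographically largest monomial of $UM_J$ is $y^J$, and it has coefficient $1$. Thus $\langle\varphi_C,x^f(C)\rangle\ne0$, while $\langle\varphi_C,x^f(C')\rangle=0$ if $C'$ has shape $\tau$ and lexicographically larger riggings.

The matrix of pairings is triangular with nonzero diagonal, so the $x^f(C)$ are linearly independent. By Lemma \ref{upper} they form a basis of $W$. This proves part (a) of the theorem, for every $f$.

\subsection{The vacuum space}

\begin{lemma}\label{free}
Let $B$ be a family of homogeneous vectors of $W$ that spans $W/W'$. Suppose that, in each charge and depth, $B$ has as many members as there are reduced admissible configurations. Then the vectors $t^\mu\pi(b)$, with $\mu\in Q$ and $b\in B$, form a basis of $\Omega$.
\end{lemma}

\begin{proof}
We first remove the strings of length $k$ from the count. For such a string, (\ref{adm}) with $l=1$ reads $J\ge k_i$. Suppose that a longer path in (\ref{adm}) has $p_c=k$. Then its inequality is the sum of $J_c\ge k_{i_c}$ and the inequalities for the subpaths before and after $c$. So an admissible configuration is the same as a reduced admissible configuration together with an arbitrary multiset of strings $(i,k,k_i+m)$, $m\ge0$.

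Adding such a string to a configuration of charge $\eta$ raises the charge by $k\al_i$ and the depth by $m+k+(\la+\eta,\al_i)$. By (\ref{shift}), the operator $\xi_{i,m}t_i$ has exactly the same effect.

The operators $\xi_{i,m}t_i$ commute up to sign. By (\ref{Wprime}) and induction on the charge, the ordered monomials in them, applied to $B$, span $W$. By part (a) and the preceding count, there are exactly $\dim W_{\eta,d}$ of these vectors in each charge and depth. They therefore form a basis of $W$.

Now consider all vectors $\xi\,t^\mu b$, where $\xi$ is a monomial in the $\xi_{i,m}$ with $m\ge1$, $\mu\in Q$ and $b\in B$. A suitable $t^\nu$ carries any finite set of them, up to signs, into the basis of $W$ just found. So they are linearly independent. They span $L$ by Lemma \ref{gen}. Hence the $t^\mu b$ form a basis of $L$ as a free $\Sh$-module, and their images under $\pi$ form a basis of $\Omega$.
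\end{proof}

Choose $f$ as in (\ref{proj}). If $C$ is not reduced, its first string has length $k$, and so $x^f(C)\in W'$. By part (a), the $x^f(C)$ with $C$ reduced and admissible span $W/W'$. Lemma \ref{free} and (\ref{proj}) now give part (b). This completes the proof of Theorem \ref{main}.\qed

\section{String functions and the $U_q(\widehat{sl(2)})$ case}

Let $x$ be a formal variable, and put $(x)_m=\prod_{l=1}^m(1-x^l)$. Theorem \ref{main} and (\ref{shift}) give every string function as a sum of positive terms.

\begin{corollary}
Under {\rm(I)} or {\rm(II)}, for each $\eta\in Q$,
\[
\sum_{d\ge0}\dim L_{\eta,d}\;x^d=\frac1{(x)_\infty^n}\sum_Cx^{\,d(C)+(|\la+\eta|^2-|\la+\eta(C)|^2)/2k},
\]
where $C$ runs over the reduced admissible configurations with $\eta(C)\in\eta+kQ$.
\end{corollary}

For $k=1$ the only reduced configuration is the empty one. Then $\Omega$ has the basis $t^\mu v$, as in \cite{FJ}.

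The first non-rectangular case is $\La=\La_a+\La_b$ in type $A$, with $1\le a<b\le n$ and $k=2$. A reduced configuration has only strings of length one. It is admissible exactly when some color in $\{a,\dots,b\}$ has no string of rigging $0$. Thus the reduced admissible configurations of charge $\rho=\sum_ir_i\al_i$ are counted by
\[
\sum_Cx^{d(C)}=\frac{x^{|\rho|^2/2}}{\prod_i(x)_{r_i}}\Big(1-\prod_{i=a}^b(1-x^{r_i})\Big).
\]

For $g=sl(2)$ we can dispense with strings altogether and use a subset of the monomials of \cite{BV}. Write $\cZ(m)=\cZ_{1,1}(m)$ and $t=t_1$. The result is the quantum form of the basis of \cite{LP}, and the straightening argument below is of the kind used in \cite{LP,DF3}.

\begin{corollary}
Let $g=sl(2)$ and $\La=k_0\La_0+k_1\La_1$. Then $\Omega$ has the basis
\[
t^j\,\cZ(-m_1)\cdots\cZ(-m_s)\,v,\qquad j\in\Z,\quad s\ge0,
\]
where $m_1\ge\dots\ge m_s\ge1$, $m_a-m_{a+k-1}\ge2$ for all $a\le s-k+1$, and at most $k_0$ of the $m_a$ equal $1$.
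\end{corollary}

\begin{proof}
For such a partition $m$, let $b_m\in W$ be the coefficient of $y^m$ in the series (\ref{twist}) with $s$ strings of length one. We choose $f$ as in (\ref{proj}), so that $\pi(b_m)=\cZ(-m_1)\cdots\cZ(-m_s)v$. We check the hypotheses of Lemma \ref{free}.

By Andrews' theorem \cite{An}, the generating function of these partitions with $s$ parts is
\[
\sum_{\substack{N_1\ge\dots\ge N_{k-1}\ge N_k=0\\N_1+\dots+N_{k-1}=s}}
\frac{x^{N_1^2+\dots+N_{k-1}^2+\sum_{p>k_0}N_p}}{\prod_{p<k}(x)_{N_p-N_{p+1}}}.
\]
This also counts the reduced admissible configurations of charge $s\al_1$. Indeed, (\ref{adm}) reads $J\ge p-k_0$, and we take $N_p$ to be the number of strings of length at least $p$.

To see that the $b_m$ span $W/W'$, let $\varphi\ne0$ be a homogeneous functional on $W$ that kills $W'$. Then $F_\varphi=\sum_mF_mz^m$ is a nonzero symmetric polynomial, and it vanishes on strings of length $k$. Let $m$ be the lexicographically largest exponent with $F_m\ne0$. It is a partition with positive parts. By Lemma \ref{order}, any $p$ of its parts have sum at least $2p-k_0$. So at most $k_0$ parts equal $1$.

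Suppose that $m_a-m_{a+k-1}\le1$ for some $a$. Then these $k$ parts consist of $c$ copies of $e+1$ and $k-c$ copies of $e$, for some $e$ and some $0\le c<k$. Put the corresponding variables on a string at $y$. Take the coefficient of $y^{ke+c}$ times the monomial given by the other parts of $m$. We get a linear relation between $F_m$ and coefficients with lexicographically larger exponents, and the latter vanish. The coefficient of $F_m$ is a power of $q$ times the $c$-th elementary symmetric function of $1,q^{-2},\dots,q^{-2(k-1)}$. This is a nonzero multiple of a Gaussian binomial coefficient, and hence nonzero. We obtain $F_m=0$, a contradiction.

Thus $m$ is one of our partitions. Finally, $\langle\varphi,b_m\rangle$ is the coefficient of $z^m$ in $UF_\varphi$, where $U$ is a power series in the $z_{a+1}/z_a$ with constant term $1$. By the maximality of $m$, this coefficient is $F_m\ne0$. So no nonzero functional kills both $W'$ and all the $b_m$.
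\end{proof}

\section{Conclusions}

We have constructed all standard modules of $U_q(\widehat{sl(n+1)})$ from the Heisenberg algebra and the $\cZ_q$ operators. The construction places no restriction on the rank, the level or the highest weight, and it holds whenever the operators are defined. The set indexing the basis does not depend on $q$, just as for the generalized Verma module of \cite{BV}.

Outside type $A$ our result is partial. In types $D$ and $E$ it covers only the weights in (II), and we have not treated the non-simply-laced algebras. Theorem \ref{main} cannot hold as stated for all weights of type $D$. For example, take $D_4$ and the level two weight $\La=\La_2$, whose finite part is the highest root $\theta$. The configuration of charge $\theta$ in which all lengths are $1$ and all riggings are $0$ satisfies (\ref{adm}), and it has depth $1$. But $L_{\theta,1}=0$, because $t^{-\theta}$ maps this space to depth $-1$. So roots with a coefficient greater than one impose further inequalities. Lemma \ref{order} produces such inequalities, but chains of minuscule weights do not show that they are sufficient. Whether they are remains open.

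\end{document}
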